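\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gt}{\mathcal G_t}
\newcommand{\E}{\mathbf E}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Sharp Growth Condition for the Existence of\\ Euclidean Gibbs States}
\author{Claude}
\date{Autonomous unpublished manuscript}
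\maketitle

\begin{abstract}
\noindent We consider quantum anharmonic systems on $\Z^d$, not necessarily
translation invariant, whose potential energy is superstable of order $P$ and
whose many-particle potentials grow with order $R$. The known general
existence theorems require $R\le P$. We prove that tempered Euclidean Gibbs
measures exist at every positive temperature whenever $(d-1)R\le dP$, equality
included. For every larger $R$ we construct a smooth nonnegative nearest
neighbour interaction that has no Gibbs measure at all. In the whole existence
range we obtain uniform exponential a priori estimates. They hold for all
tempered Gibbs measures if $d\le3$, and for all reflection positive ones in any
dimension.

\medskip\noindent
MATHEMATICS SUBJECT CLASSIFICATION: Primary 82B10; Secondary 82B20, 60K35

\medskip\noindent
KEY WORDS AND PHRASES: quantum lattice systems; Euclidean Gibbs states;
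superstability; localization; reflection positivity
\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{I. Background, methods and aims.} The equilibrium states of a quantum
anharmonic crystal are described by Gibbs measures whose spins are loops.
Albeverio, Kondratiev, Pasurek and R\"ockner \cite{AKPR} proved existence of
such measures, and uniform bounds on their moments, for many-particle
interactions of infinite range without translation invariance. Their basic
hypothesis is \emph{lattice stabilization}: if the one-particle potentials
confine like $|q|^P$, the interaction may grow like $|q|^R$ only for $R\le P$.
To our knowledge all later general results keep this restriction. It excludes,
for instance, harmonically pinned particles joined by quartic springs.

We show that the correct condition is
\begin{equation}\label{crit}
(d-1)R\le dP .
\end{equation}
The exponent can be guessed as follows. A region of size $L$ can gain an energy
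of order $L^d$. A line of particles displaced by $h$ costs $Lh^P$, and breaking
it costs $h^R$. The region can afford the line if $Lh^P\ll L^d$, and the line
can bear the load if $h^R\gg L^d$. These requirements are compatible exactly
when \eqref{crit} fails. In that case larger and larger regions can push one
particle to infinity.

For existence we follow Ruelle's idea \cite{Ru} of surrounding a large spin by a
set whose energy exceeds the cost of detaching it. Two things have to be added.
First, the set must be adapted to the configuration. We take a level set of a
first passage weight, for which large spins are fast to cross. An inequality
for the volume of these sets lets us reach equality in \eqref{crit}. Second,
the set must be chosen at fixed time, since short spikes of the loops would
spoil the exponent. We therefore turn its choice into a partition of unity and
localize the Schr\"odinger operator.

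\medskip\noindent
\textbf{II. Structure of the paper.} \textbf{Part I} deals with Gibbs measures.
\emph{Section 2} contains the model, the main theorems and a comparison with
earlier work. \emph{Section 3} collects consequences of reflection positivity.
In \emph{Section 4} we prove Main Theorems I--III under a Hypothesis (H), which
asserts that the partition of unity exists. \emph{Section 5} gives the
counterexamples. \textbf{Part II} (\emph{Section 6}) makes no use of Gibbs
measures and shows that \eqref{crit} implies (H).

\bigskip
\begin{center}{\LARGE Part I: Gibbs setting}\end{center}

\section{The model and the main results}

\subsection{Assumptions on the interaction}

Let $|k|$ be the maximum norm on $\Z^d$, $\Lambda_r=\{k:|k|\le r\}$, and
$\br q=1+|q|$ for $q\in\R$. For a finite set $\Lambda\Subset\Z^d$ the
Hamiltonian is the form sum
\[
H_\Lambda=-\frac1{2\m}\sum_{k\in\Lambda}\frac{\partial^2}{\partial q_k^2}+U_\Lambda,
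\qquad
U_\Lambda(q)=\sum_{k\in\Lambda}V_k(q_k)+\sum_{X\subset\Lambda,\ |X|\ge2}W_X(q_X).
\]
Any harmonic term is included in $V_k$. All potentials are real and continuous.
We assume throughout that there are $2\le P\le R<\infty$, $A,B>0$ and $J_X\ge0$
such that:
\begin{description}
\item[(V)] $V_k\le B$ on $[-1,1]$ for all $k$;
\item[(W)] $-J_X\sum_{k\in X}\br{q_k}^P\le W_X(q_X)\le J_X\sum_{k\in X}\br{q_k}^R$;
\item[(J)] $\sup_k\sum_{X\ni k}J_X(\operatorname{diam}X)^p<\infty$ for every $p\ge0$;
\item[(S)] $U_\Lambda(q)\ge A\sum_{k\in\Lambda}\br{q_k}^P-B|\Lambda|$ for all
$\Lambda\Subset\Z^d$.
\end{description}

\begin{remark}
(i) The general model of \cite[Definition 3.2]{AKPR}, with $K_3$ small as
required there, satisfies these assumptions with $P=R$ once $V_k(0)$ is
subtracted from $V_k$.

(ii) Let $V_k(q)=|q|^P$, and let neighbours interact through polynomials in
$q_j-q_k$ of degree at most $R$. The polynomials may depend on the bond, provided
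their coefficients are uniformly bounded and they are uniformly bounded below.
Then the assumptions hold. Condition \eqref{crit} allows every $R$ for $d=1$,
and it includes the borderline cases $(d,P,R)=(2,2,4)$ and $(3,4,6)$ with
couplings of any strength.
\end{remark}

For $j\ne k$ put $J_{jk}=\sum_{X\ni j,k}J_X$. Since
$|X|\le(1+\operatorname{diam}X)^d$, we have
\begin{equation}\label{J}
\sup_j\sum_{k\ne j}J_{jk}|j-k|^p<\infty\qquad\text{for every }p\ge0 .
\end{equation}
By (W), a sum over sets $X$ that meet both $D$ and its complement satisfies
\begin{equation}\label{cross}
-\sum_{j\in D,\,k\notin D}J_{jk}\big(\br{q_j}^P+\br{q_k}^P\big)\le\sum_XW_X\le
\sum_{j\in D,\,k\notin D}J_{jk}\big(\br{q_j}^R+\br{q_k}^R\big).
\end{equation}
If all the sets $X$ lie in $\Lambda$, then $k$ may be restricted to $\Lambda$.

\subsection{Definition of Euclidean Gibbs measures}

Let $S_\beta$ be the circle of length $\beta$, let $C_\beta=C(S_\beta)$ with norm
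$|\cdot|_\infty$, and give $\Omega=C_\beta^{\Z^d}$ the product topology. Let
$\mathfrak w$ be the $\sigma$-finite Wiener measure on $C_\beta$ whose
finite-dimensional densities are the cyclic products of heat kernels of
$\frac1{2\m}d^2/dq^2$. By the Feynman--Kac formula the Gibbs state of
$H_\Lambda$ corresponds to the probability measure
\[
\mu_\Lambda(d\omega)=Z_\Lambda^{-1}\exp\Big\{-\int_{S_\beta}U_\Lambda(\omega(\tau))\,d\tau\Big\}
\prod_{k\in\Lambda}\mathfrak w(d\omega_k),\qquad Z_\Lambda=\Tr e^{-\beta H_\Lambda}.
\]
When we need it on $\Omega$, we put $\omega_k=0$ outside $\Lambda$. For
$D\Subset\Z^d$ set
\[
b_k=\int_{S_\beta}\br{\omega_k}^Rd\tau,\qquad
\Gamma_D=\sum_{j\in D,\,k\notin D}J_{jk}(b_j+b_k),\qquad
\cW_D=\sum_{X\cap D\ne\emptyset,\ X\not\subset D}\int_{S_\beta}W_X(\omega(\tau))\,d\tau .
\]
Let $\Omega_0$ be the set on which all $\Gamma_D$ are finite. There
$|\cW_D|\le\Gamma_D$. For interactions of finite range, $\Omega_0=\Omega$. The
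local specification is given, for $\xi\in\Omega_0$, by
\begin{equation}\label{spec}
\pi_D(d\upsilon|\xi)=\frac{e^{-\cW_D(\upsilon\xi_{D^c})}\mu_D(d\upsilon)}
{\int e^{-\cW_D(\upsilon'\xi_{D^c})}\mu_D(d\upsilon')},\qquad\upsilon\in C_\beta^D .
\end{equation}
To see that the denominator is finite, take $\Lambda\supset D$ with
$\sum_{k\notin\Lambda}J_{jk}\le A/2$ for all $j\in D$. By (S) in $\Lambda$ and by
(W), the terms of the potential energy that involve $D$ have sum at least
\[
\frac A2\sum_{j\in D}\br{q_j}^P-B|\Lambda|-U_{\Lambda\setminus D}(q)
-\sum_{j\in D,\,k\notin D}J_{jk}\br{q_k}^P .
\]

\begin{definition}
A probability measure $\mu$ on $\Omega_0$ is a \emph{Euclidean Gibbs measure} if,
for each $D\Subset\Z^d$, the conditional law of $\omega_D$ given $\omega_{D^c}$
is $\pi_D(\cdot|\omega)$. It is \emph{tempered}, written $\mu\in\Gt$, if almost
surely
\begin{equation}\label{temp}
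b_k\text{ grows at most polynomially and }\br{|\omega_k|_\infty}^{R-P}=o(|k|)
\quad\text{as }|k|\to\infty .
\end{equation}
A measure is \emph{reflection positive} if, for every reflection $\vartheta$ of
$S_\beta$, it is $\vartheta$-invariant and $\int f\cdot\vartheta f\,d\mu\ge0$ for
all bounded real $f$ that depend only on one of the two closed half circles
exchanged by $\vartheta$.
\end{definition}

For $R=P$, condition \eqref{temp} defines the set $\Omega^R_{(s)t}$ of
\cite{AKPR}. Reflection positivity is the property used to reconstruct a quantum
state from $\mu$; see \cite[Section 8]{AKPR}. Each $\mu_\Lambda$ has it, by the
Markov property at the two fixed points of $\vartheta$. It passes to weak
limits, because it is enough to test continuous $f$.

\subsection{Formulation of the main results}

Fix $\alpha\in(0,1/2)$, let $[\upsilon]_\alpha$ be the H\"older seminorm of a loop,
and put
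\[
\cN(\upsilon)=\int_{S_\beta}\br{\upsilon}^Pd\tau+\br{|\upsilon|_\infty}^{1+P/2}
+[\upsilon]_\alpha^2,\qquad \cN_k=\cN(\omega_k).
\]
Unless stated otherwise, the positive constants $c,C$ depend only on
$d,\m,\beta,\alpha$ and the constants in the assumptions.

\begin{main}[Existence]
If $(d-1)R\le dP$, then $\Gt\ne\emptyset$ for all $\m,\beta>0$. Every sequence
$\mu_\Lambda$ with $\Lambda\nearrow\Z^d$ has a subsequence that converges weakly
to a reflection positive element of $\Gt$.
\end{main}

\begin{main}[A Priori Estimates]
Let $(d-1)R\le dP$. There are $c,C>0$ such that
\begin{equation}\label{apriori}
\sup_{k\in\Z^d}\int e^{c\,\cN(\omega_k)}\,d\mu\le C
\end{equation}
for every reflection positive $\mu\in\Gt$. The same holds for every $\mu\in\Gt$ if
\begin{equation}\label{extra}
(d-2)(R-P)<1+P/2,
\end{equation}
which is automatic when $d\le3$, or $P=2$, or $R=P$. In both cases the set of
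measures concerned is weakly compact.
\end{main}

\begin{main}[Estimates Uniform in Volume]
Let $(d-1)R\le dP$, $0<A'<A$ and $\beta_0>0$. There is $C'$, independent of
$\beta\ge\beta_0$, such that for all $\Delta\subset\Lambda\Subset\Z^d$
\begin{equation}\label{LP}
\int\exp\Big\{A'\sum_{k\in\Delta}\int_{S_\beta}\br{\omega_k}^Pd\tau\Big\}d\mu_\Lambda
\le e^{C'\beta|\Delta|}.
\end{equation}
For each $\beta>0$ there are $c_1,C>0$ such that for all
$\Delta\subset\Lambda\Subset\Z^d$
\begin{equation}\label{free}
\int\exp\Big\{c_1\sum_{k\in\Delta}\cN_k\Big\}d\mu_\Lambda\le e^{C|\Delta|}.
\end{equation}
\end{main}

\begin{main}[Sharpness]
Fix $\m,\beta>0$ and $P\ge2$, and let $V_k(q)=(1+q^2)^{P/2}$.
\begin{enumerate}
\item[(i)] If $(d-1)R>dP$, there are smooth nonnegative nearest neighbour pair
potentials satisfying {\rm(W), (J), (S)} for which no Euclidean Gibbs measure
exists, tempered or not.
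\item[(ii)] If $R>P$ and $g>1/(R-P)$, there are potentials of the same kind and a
Euclidean Gibbs measure $\mu$ with $|\omega_k|_\infty=O(|k|^g)$ almost surely and
$\sup_k\int|\omega_k|_\infty d\mu=\infty$.
\end{enumerate}
\end{main}

Thus neither the exponent in \eqref{crit} nor the exponent in \eqref{temp} can be
improved.

\subsection{Comments on the main theorems}

\textbf{Known results.} The superstability method of Ruelle \cite{Ru} and of
Lebowitz and Presutti \cite{LP}, extended to loops by Park and Yoo \cite{PY},
bounds the interaction in absolute value by the quadratic expression that gives
stability. The integration by parts method of \cite{AKPR} allows superquadratic
interactions with $R\le P$ and yields polynomial moments. Kozitsky and Pasurek
\cite{KP} proved existence, compactness and uniform exponential moments of the
squared H\"older norm for bilinear interactions and $P>2$. Pasurek \cite{Pa}
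treated superquadratic pair potentials by Dobrushin's criterion. For classical
spins, Panagiotis and Veitch \cite{PV} recently obtained Ruelle-type bounds on
arbitrary graphs with optimal growth of the boundary conditions, again with a
single-site potential that dominates the interaction.

\medskip\noindent
\textbf{Comparison.} The range $P<R\le dP/(d-1)$ and its optimality appear to be
new. For $R=P$ we recover Main Theorems I and II of \cite{AKPR} for the general
model of that paper, with exponential moments and without differentiability of
the potentials.

There are some limits to what we prove. Our finite volume estimates concern free
boundary conditions, whereas \cite{AKPR} also treats others. The papers
\cite{KP,PV} permit slower decay than (J). The counterexamples are not
translation invariant, and we do not claim sharpness within the translation
invariant class. Finally, if $d\ge4$ and \eqref{extra} fails, we do not know
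whether reflection positivity can be dropped from Main Theorem II.

\section{Consequences of reflection positivity}

Let $\mu$ be reflection positive and $n$ even. Divide $S_\beta$ into the arcs
$I_i=[i\beta/n,(i+1)\beta/n]$, $0\le i<n$. For $f\ge0$ depending only on
$\omega|_{I_0}$, let $\vartheta_if$ be its copy on $I_i$ obtained by successive
reflections in the endpoints of the arcs. Put
$\z(f)=(\int\prod_i\vartheta_if\,d\mu)^{1/n}$, and identify events with their
indicators. The chessboard estimate \cite{FILS}, \cite[Section 5.3]{Bi} and its
standard consequence read
\begin{equation}\label{chess}
\int\prod_i\vartheta_if_i\,d\mu\le\prod_i\z(f_i),\qquad
\z\Big(\sum_lf_l\Big)\le\sum_l\z(f_l).
\end{equation}
The second inequality follows from the first by expanding the product. By
monotone convergence both hold for unbounded nonnegative functions and
countable sums.

In the rest of this section $\mu$ is either some $\mu_\Lambda$, and then all sites
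lie in $\Lambda$, or a reflection positive element of $\Gt$ with $R>P$. The
constants in this section depend only on $\m,\beta,\alpha,P$. The next lemma is
Gaussian domination \cite{FSS} in the time direction.

\begin{lemma}\label{gauss}
For real step functions $f_k$, $k\in\Delta\Subset\Z^d$,
\[
\int\exp\Big\{\sum_k\int f_k\,d\omega_k\Big\}d\mu\le
\exp\Big\{\frac1{2\m}\sum_k\int f_k^2\,d\tau\Big\}.
\]
\end{lemma}

\begin{proof}
Subtracting the mean of $f_k$ leaves the left side unchanged and does not
increase the right side. So let $f_k=\m\dot h_k$ with $h_k\in C_\beta$. Let
$u(q,x)$ be the change of the potential energy when $q_\Delta$ is shifted by
$x\in\R^\Delta$. Almost surely $u(\omega(\tau),x)$ is continuous in $(\tau,x)$; in
infinite volume this follows from \eqref{J} and \eqref{temp}. The Cameron--Martin
formula, applied to the conditional law in $\Delta$, gives
\[
\int\exp\Big\{\sum_k\Big(\m\int\dot h_k\,d\omega_k-\frac\m2\int\dot h_k^2\,d\tau\Big)\Big\}d\mu
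=\int\exp\Big\{-\int u(\omega(\tau),h(\tau))\,d\tau\Big\}d\mu .
\]
In particular the right side equals $1$ for constant $h$. By \eqref{chess} it is
at most $1$ when $h$ is constant on each arc $I_i$. By Fatou's lemma it is at
most $1$ for continuous $h$.
\end{proof}

Write $\upsilon(I)$ for the increment of a loop over an arc $I$, and define
\[
Y(\upsilon)=\sup_{l\ge0}\ \sup_I\big(\m\,\upsilon(I)^2/|I|-8l\big)\ge0,
\]
where $I$ runs over the $2^l$ dyadic arcs of length $2^{-l}\beta$.

\begin{corollary}\label{incr}
For $\Delta\Subset\Z^d$ and $t\ge1$,
\[
\int\exp\Big\{\frac14\sum_{k\in\Delta}Y(\omega_k)\Big\}d\mu\le2^{|\Delta|},\qquad
\z\Big(\sup_{\tau\in I_0}|\omega_k(\tau)-\omega_k(0)|>t\Big)\le Ce^{-cnt^2}.
\]
\end{corollary}

\begin{proof}
Choose one arc $I^k$ for each $k\in\Delta$. We have $e^{x^2/4}=\E e^{Gx/\sqrt2}$
for a standard Gaussian variable $G$. Hence Lemma \ref{gauss} gives
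$\int\exp\{\frac\m4\sum_k\omega_k(I^k)^2/|I^k|\}d\mu\le2^{|\Delta|/2}$. Now bound the
supremum in $e^{Y/4}$ by a sum and use $\sqrt2\sum_{l\ge0}2^le^{-2l}<2$.

For an arc $I\subset I_0$, Lemma \ref{gauss} gives
$\z(e^{x\omega_k(I)})\le e^{x^2|I|/2\m}$ for all $x\in\R$. Therefore
$\z(|\omega_k(I)|>y)\le2e^{-\m y^2/2|I|}$. If the supremum in the statement exceeds
$t$, then for some $l\ge0$ one of the $2^l$ dyadic subarcs of $I_0$ has an
increment of modulus above $2^{-l/4}t/7$. So \eqref{chess} gives the bound
$\sum_l2^{l+1}\exp\{-\m nt^22^{l/2}/(98\beta)\}\le Ce^{-cnt^2}$.
\end{proof}

\begin{lemma}\label{NY}
If $\tau,\tau'$ are at distance at most $\delta\le\beta$, then
\begin{equation}\label{mod}
|\upsilon(\tau)-\upsilon(\tau')|^2\le C\delta\big(Y(\upsilon)+1+\log(\beta/\delta)\big).
\end{equation}
Moreover, $\cN(\upsilon)\le C\big(\int\br\upsilon^Pd\tau+Y(\upsilon)\big)$.
\end{lemma}

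\begin{proof}
An arc is a union of dyadic arcs, at most two of each length. Summing their
increments gives \eqref{mod}, and hence $[\upsilon]_\alpha^2\le C(1+Y)$. Suppose
that $h=|\upsilon|_\infty\ge1$, and take an arc of length $\delta=\beta h^{1-P/2}$
starting at a maximum point of $|\upsilon|$. If $|\upsilon|\ge h/2$ on this arc,
then $\int\br\upsilon^Pd\tau\ge2^{-P}\beta h^{1+P/2}$. Otherwise \eqref{mod} gives
$h^{1+P/2}\le C(Y+1+\log h)$, so $h^{1+P/2}\le C(Y+1)$. Additive constants are
absorbed because $\int\br\upsilon^Pd\tau\ge\beta$.
\end{proof}

\section{Proof of Main Theorems I--III under Hypothesis (H)}

For $D\subset\Lambda\Subset\Z^d$ we define two functions on $\R^\Lambda$, the
energy of $D$ and the cost of detaching it:
\[
\cE_D=\sum_{j\in D}\br{q_j}^P,\qquad
\cC_D=\sum_{j\in D,\ k\in\Lambda\setminus D}J_{jk}\big(\br{q_j}^P+\br{q_k}^R\big).
\]
In this section we assume \eqref{crit} and use the following statement, which
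will be derived from \eqref{crit} in Section 6.

\begin{description}
\item[(H)] \emph{For every $\eta>0$ there is $C_\eta$, independent of $\beta$, with
the following property. Given $\emptyset\ne\Delta\subset\Lambda\Subset\Z^d$, there
are numbers $\sigma(D)\ge|D|$ and real Lipschitz functions $\chi_D$ on $\R^\Lambda$,
indexed by the sets $\Delta\subset D\subset\Lambda$, such that
$\sum_De^{-\sigma(D)}\le1$, $\sum_D\chi_D^2=1$, and almost everywhere}
\begin{equation}\label{H}
\sum_D|\nabla\chi_D|^2+\sum_D\chi_D^2\big(\cC_D+\sigma(D)\big)
\le\eta\sum_D\chi_D^2\cE_D+C_\eta|\Delta| .
\end{equation}
\end{description}

\subsection{Estimates uniform in volume}

\begin{proof}[Proof of Main Theorem III]
We may assume $\Delta\ne\emptyset$. Let $\bar H_D$ be the Schr\"odinger operator in
$L^2(\R^{\Lambda\setminus D})$ with potential
\[
\bar U_D=U_{\Lambda\setminus D}+\sum_{j\in D,\ k\in\Lambda\setminus D}J_{jk}\br{q_k}^R .
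\]
For $D=\Lambda$ it is the zero operator on $\mathbb C$. If $|q_j|\le1$ for all
$j\in D$, then $U_\Lambda\le\bar U_D+C|D|$ by (V), (W) and \eqref{cross}. Fix a
normalized $\varphi\in C_0^\infty(-1,1)$ and apply the min--max principle to
$H_\Lambda$ with trial functions $\varphi^{\otimes D}\otimes u$. This gives
\begin{equation}\label{trial}
\Tr e^{-\beta\bar H_D}\le e^{C_1\beta|D|}Z_\Lambda,
\end{equation}
with $C_1$ independent of $\beta$.

Put $a=(A-A')/2$. By (S) and \eqref{cross}, for every $D\supset\Delta$,
\[
U_\Lambda-A'\cE_\Delta\ge2a\cE_D+\bar U_D-B\sigma(D)-2\cC_D .
\]
Let $M>0$. Average this inequality with the weights $\chi_D^2$ and apply \eqref{H}
with $\eta=a/\max\{2,(2\m)^{-1},M+B\}$. For some $C'=C'(M)$ we obtain
\begin{equation}\label{point}
U_\Lambda-A'\cE_\Delta+C'|\Delta|-\frac1{2\m}\sum_D|\nabla\chi_D|^2
\ge\sum_D\chi_D^2\big(a\cE_D+\bar U_D+M\sigma(D)\big).
\end{equation}
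Let $\mathfrak h=-\frac1{2\m}d^2/dq^2+a\br q^P$ and
$K_D=\sum_{j\in D}\mathfrak h_j+\bar H_D+M\sigma(D)$. The IMS localization identity
\cite[Section 3.1]{CFKS} states that
$|\nabla u|^2=\sum_D|\nabla(\chi_Du)|^2-|u|^2\sum_D|\nabla\chi_D|^2$. Together with
\eqref{point} it gives the inequality of quadratic forms
\[
\big(u,(H_\Lambda-A'\cE_\Delta+C'|\Delta|)u\big)\ge\sum_D(\chi_Du,K_D\chi_Du).
\]
The map $u\mapsto(\chi_Du)_D$ is an isometry. By min--max, each eigenvalue of the
operator on the left is thus at least the corresponding eigenvalue of
$\bigoplus_DK_D$. Put $z=\max\{1,\Tr e^{-\beta_0\mathfrak h}\}$. For
$\beta\ge\beta_0$ we conclude from \eqref{trial} that
\[
\Tr e^{-\beta(H_\Lambda-A'\cE_\Delta)}\le e^{C'\beta|\Delta|}Z_\Lambda
\sum_D\big(ze^{C_1\beta}\big)^{|D|}e^{-\beta M\sigma(D)}.
\]
For $M=C_1+(1+\log z)/\beta_0$ the last sum is at most $\sum_De^{-\sigma(D)}\le1$.
By the Feynman--Kac formula this is \eqref{LP}. Estimate \eqref{free} follows from
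\eqref{LP}, Corollary \ref{incr}, Lemma \ref{NY} and the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{Existence of Euclidean Gibbs measures}

\begin{lemma}\label{limit}
Let $\nu_n$ be Gibbs measures, or measures $\mu_{\Lambda^{(n)}}$ with
$\Lambda^{(n)}\nearrow\Z^d$. If $\sup_{n,k}\int e^{c\cN_k}d\nu_n<\infty$ for some
$c>0$, then a subsequence converges weakly to an element of $\Gt$.
\end{lemma}

\begin{proof}
The sublevel sets of $\cN$ are compact in $C_\beta$. So a subsequence converges to
some $\nu$, and $\nu$ obeys the same bound. By the Borel--Cantelli lemma
$\cN_k=O(\log|k|)$ $\nu$-almost surely. Since $b_k\le\cN_k^R$, this implies
\eqref{temp}.

Fix $D$. The conditional law of $\omega_D$ under $\nu$ is $\pi_D$ if and only if
$\nu(d\omega)\pi_D(d\upsilon|\omega)$ is invariant under the exchange of $\omega_D$
and $\upsilon$. Multiplying by a positive symmetric function, we see from
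\eqref{spec} that this is equivalent to the exchange invariance of
\[
\big(1+\exp\{\cW_D(\upsilon\omega_{D^c})-\cW_D(\omega)\}\big)^{-1}\nu(d\omega)\mu_D(d\upsilon).
\]
Each $\nu_n$ with $n$ large has this property. For $\mu_{\Lambda^{(n)}}$ one keeps
only the sets $X\subset\Lambda^{(n)}$ in $\cW_D$. If we keep only the sets
$X\subset\Lambda_N$, the density above becomes bounded and continuous. Since
$x\mapsto(1+e^x)^{-1}$ is Lipschitz, the resulting error in $L^1$ is at most
$C\sum_{X\cap D\ne\emptyset,\,X\not\subset\Lambda_N}|X|J_X$, both for $\nu$ and for
all large $n$. Let $n\to\infty$ and then $N\to\infty$.
\end{proof}

Main Theorem I follows from \eqref{free} and Lemma \ref{limit}. The lemma also shows
that \eqref{apriori} implies the compactness asserted in Main Theorem II.

\subsection{A priori estimates for tempered Gibbs measures}

The bound \eqref{free} lets us compare any Gibbs measure with $\mu_D$ at a cost
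that involves only the boundary of $D$. Indeed, $\int b_j\,d\mu_D\le C$ and
$b_k\ge\beta$. By Jensen's inequality the denominator in \eqref{spec} is at least
$\exp\{-C\sum_{j\in D,k\notin D}J_{jk}b_k(\xi)\}$. Hence
\begin{equation}\label{compare}
\pi_D(d\upsilon|\xi)\le e^{C_0\Gamma_D(\upsilon\xi_{D^c})}\mu_D(d\upsilon),
\end{equation}
with $C_0$ independent of $D$ and $\xi$. From now on cubes will suffice. For
integers $r\ge1$ write $\Gamma_{\Lambda_r}=\sum_k\psi_r(k)b_k$, where $\psi_r(k)$ is
the sum of $J_{jk}$ over all $j$ such that exactly one of $j,k$ lies in $\Lambda_r$.
By \eqref{J},
\begin{equation}\label{psi}
\psi_r(k)\le C_p\big(1+\big||k|-r\big|\big)^{-p}\qquad\text{for every }p\ge0 .
\end{equation}

\begin{lemma}\label{cube}
Let $\theta\ge1$ and $\gamma,\varepsilon>0$, with $(\gamma-1)(\theta-1)<1$. There is
$T_0$ with the following property. Suppose that $x_k,\lambda_k\ge0$, that $x_k$
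grows at most polynomially, and that
\[
\lambda_kx_k\le x_k^\theta,\qquad\lambda_k=o(|k|),\qquad x_0\ge T_0 .
\]
Put $S(r)=\sum_{|k|\le r}x_k$. Then there is an integer $r\ge1$ with
\[
S(r)\ge(r/2)^\gamma,\qquad\sum_k\psi_r(k)\lambda_kx_k\le\varepsilon S(r).
\]
\end{lemma}

\begin{proof}
Let $L$ run over $1,2,4,\dots$, and put $\rho_L(k)=L/\max\{L,|k|\}$. By \eqref{psi},
\begin{equation}\label{aver}
\sum_{L\le r<2L}\big(\psi_r(k)+\psi_r(k)^{1/\theta}\big)\le C_p\,\rho_L(k)^p
\qquad\text{for every }p\ge0 .
\end{equation}
The set $\mathcal S=\{L:S(L)\ge L^\gamma\}$ contains $1$ if $T_0\ge1$. It suffices
to find $L\in\mathcal S$ and $r\in[L,2L)$ with
$\sum_k\psi_r(k)\lambda_kx_k\le\varepsilon S(L)$.

Suppose that $\mathcal S$ is finite, and let $L=\max\mathcal S$. Then
$S(2^iL)<(2^iL)^\gamma$ for $i\ge1$. By \eqref{aver} and the subadditivity of
$y\mapsto y^{1/\theta}$,
\[
\min_{L\le r<2L}\Big(\sum_k\psi_r(k)x_k^\theta\Big)^{1/\theta}
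\le\frac CL\sum_kx_k\rho_L(k)^{\gamma+1}\le CL^{\gamma-1}.
\]
Now $(\gamma-1)\theta<\gamma$ and $(2L)^\gamma>T_0$. So
$(CL^{\gamma-1})^\theta\le\varepsilon L^\gamma\le\varepsilon S(L)$ if $T_0$ is large.

Suppose that $\mathcal S$ is infinite. Choose $p\ge\gamma$ with $S(L)/L^p\to0$.
Given $L_0\in\mathcal S$, let $L$ maximize $S(L)/L^p$ over $L\ge L_0$. Then
$L\in\mathcal S$ and $S(2^iL)\le2^{ip}S(L)$ for $i\ge0$. Put
$\varepsilon_L=\sup_k\lambda_k/\max\{L,|k|\}$, which tends to $0$ as $L\to\infty$.
By \eqref{aver},
\[
\min_{L\le r<2L}\sum_k\psi_r(k)\lambda_kx_k\le C_{p+2}\,\varepsilon_L\sum_kx_k\rho_L(k)^{p+1}
\le C_p'\,\varepsilon_LS(L).
\]
It remains to take $L_0$ large.
\end{proof}

\begin{proof}[Proof of Main Theorem II]
The assumptions are preserved by lattice translations, with the same constants.
So it suffices to prove $\mu(\cN_0\ge T)\le Ce^{-cT}$ for large $T$. We distinguish
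two cases:
\begin{enumerate}
\item[(a)] $\mu\in\Gt$ and \eqref{extra} holds; put $\theta=1+(R-P)/(1+P/2)$;
\item[(b)] $\mu\in\Gt$ is reflection positive and $R>P$; put $\theta=R/P$.
\end{enumerate}
In both cases $1\le\theta\le R$ and $(d-2)(\theta-1)<1$; in case (b) the latter
follows from \eqref{crit}. Choose $d-1<\gamma'<\gamma$ with
$(\gamma-1)(\theta-1)<1$, and put $t_k=(1+|k|)^{(\gamma'-d+1)/R}$. By \eqref{psi},
\begin{equation}\label{small}
\sum_k\psi_r(k)t_k^R\le Cr^{\gamma'} .
\end{equation}

\textbf{Step 1: the basic estimate.} Let
$E_r=\sum_{|k|\le r}\cN_k\mathbf 1\{\cN_k>t_k\}$. Then
\[
e^{c_1E_r/2}\le\prod_{|k|\le r}\big(1+e^{-c_1t_k/2}e^{c_1\cN_k}\big).
\]
Expanding the product and using \eqref{free}, we find that
$\int e^{c_1E_r/2}d\mu_{\Lambda_r}\le C$ uniformly in $r$. Put
$\varepsilon_0=c_1/(4C_0)$. By \eqref{compare}, for all $T,K\ge0$,
\begin{equation}\label{bad}
\mu\big(E_r\ge T,\ \Gamma_{\Lambda_r}\le\varepsilon_0E_r+Kr^{\gamma'}\big)
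\le C\exp\{C_0Kr^{\gamma'}-c_1T/4\}.
\end{equation}

\textbf{Step 2: case (a).} For each $N\in\mathbb N$, \eqref{compare} and
\eqref{free} show that the probabilities
$\mu(\Gamma_{\{k\}}\le|k|^N,\ \cN_k>|k|^{N+1})$ are summable over $k$. Almost
surely $\Gamma_{\{k\}}$ grows at most polynomially, and therefore so does $\cN_k$.
Put
\[
x_k=\cN_k\mathbf 1\{\cN_k>t_k\},\qquad
\lambda_k=\br{|\omega_k|_\infty}^{R-P}\le\cN_k^{\theta-1}.
\]
Then $b_k\le\lambda_k\cN_k\le\lambda_kx_k+t_k^R$. If $\cN_0\ge T$ with $T$ large,
Lemma \ref{cube} and \eqref{small} give an $r$ with
\[
E_r\ge\max\{T,(r/2)^\gamma\},\qquad
\Gamma_{\Lambda_r}\le\varepsilon_0E_r+Cr^{\gamma'} .
\]
Since $\gamma'<\gamma$, summing \eqref{bad} over $r$ yields
$\mu(\cN_0\ge T)\le Ce^{-cT}$.

\textbf{Step 3: case (b), loops that stay large.} Let $h$ be large, and choose an
even $n$ in $[h^{P/2},h^{P/2}+2]$. Let $G$ be the event that
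$|\omega_k(\tau)-\omega_k(0)|\le t_k$ for all $k$ and all $\tau\in I_0$. By
Corollary \ref{incr} and \eqref{chess}, $\z(G^c)\le Ce^{-cn}$. Put
\begin{gather*}
x_k=\br{\omega_k(0)}^P\mathbf 1\{\br{\omega_k(0)}>2t_k\},\qquad
\lambda_k=\br{\omega_k(0)}^{R-P},\\
e_r(\tau)=\sum_{|k|\le r}\br{\omega_k(\tau)}^P\mathbf 1\{\br{\omega_k(\tau)}>t_k\}.
\end{gather*}
On $G$ we have, for $\tau\in I_0$,
\[
e_r(\tau)\ge2^{-P}\sum_{|k|\le r}x_k,\qquad
\br{\omega_k(\tau)}^R\le2^R\lambda_kx_k+(3t_k)^R .
\]
By \eqref{temp}, Lemma \ref{cube} applies with $\varepsilon=2^{-P-R}\varepsilon_0$.
It shows that, up to a null set, $G\cap\{\br{\omega_0(0)}\ge h\}$ is contained in
$\bigcup_r\mathcal A_r$. Here $\mathcal A_r$ is the event that for all $\tau\in I_0$
\[
e_r(\tau)\ge2^{-P}\max\{h^P,(r/2)^\gamma\},\qquad
\sum_k\psi_r(k)\br{\omega_k(\tau)}^R\le\varepsilon_0e_r(\tau)+Cr^{\gamma'} .
\]
On $\bigcap_i\vartheta_i\mathcal A_r$ these inequalities hold for all
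$\tau\in S_\beta$. We integrate them and note that $\int e_r\,d\tau\le E_r$. Then
\eqref{bad} gives $\z(\mathcal A_r)\le Ce^{-c(h^P+r^\gamma)/n}$. By subadditivity,
$\z(\br{\omega_0(0)}\ge h)\le Cn^{1/\gamma}e^{-cn}$. Taking the $n$-th power, we
obtain
\begin{equation}\label{stay}
\mu\Big(\min_{S_\beta}\br{\omega_0}\ge h\Big)\le Ce^{-c_2h^P}
\end{equation}
for some $c_2>0$. After enlarging $C$ this holds for all $h\ge1$.

\textbf{Step 4: case (b), conclusion.} Now let $T$ be large and choose an even $n$
in $[T^{1-1/P},T^{1-1/P}+2]$. Put $M_i=\min_{I_i}\br{\omega_0}$ and
$c_3=2^{-P-1}c_2$. By \eqref{stay} and subadditivity,
\[
\z\big(e^{c_3M_0^P/n}\big)\le\sum_{h=1}^\infty e^{c_3(2h)^P/n}\,\z(M_0\ge h)
\le C\sum_{h=1}^\infty e^{-c_2h^P/2n}\le Cn .
\]
The chessboard estimate gives
$\int\exp\{\frac{c_3}n\sum_iM_i^P\}d\mu\le(Cn)^n=e^{o(T)}$. Together with Corollary
\ref{incr} this shows that $\frac1n\sum_iM_i^P\le T$ and $Y(\omega_0)\le T$ outside
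an event of probability $Ce^{-cT}$. When both inequalities hold, the oscillation
of $\omega_0$ on each $I_i$ is at most $CT^{1/(2P)}$ by \eqref{mod}. Hence
$\int\br{\omega_0}^Pd\tau\le CT$, and $\cN_0\le CT$ by Lemma \ref{NY}.
\end{proof}

\section{Counterexamples: proof of Main Theorem IV}

Let $V(q)=(1+q^2)^{P/2}$ and $\rho=2^{d/R}$. Fix smooth monotone functions
$\phi^\pm:\R\to[0,1]$ with
\[
\phi^+=0\text{ on }(-\infty,\rho^{-1/3}],\quad\phi^+=1\text{ on }[1,\infty),\qquad
\phi^-=1\text{ on }(-\infty,1],\quad\phi^-=0\text{ on }[\rho^{1/3},\infty),
\]
and put $\phi^\pm_n(q)=\phi^\pm(q/\rho^n)$.

All pair potentials below are nonnegative and have nonpositive mixed second
derivative. The corresponding finite volume loop measures, with one-particle
potentials at least $V$, satisfy the FKG inequality: bounded continuous
increasing functions are nonnegatively correlated. To see this, replace the time
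integrals by Riemann sums and the loops by their linear interpolations. The
resulting finite-dimensional densities are log-supermodular, so the inequality
holds for them \cite{Pr}. It passes to the limit by dominated convergence, since
$\exp\{-\beta\min_\tau V(\upsilon(\tau))\}$ is $\mathfrak w$-integrable.

\subsection{A system without Gibbs measures}

Let $(d-1)R>dP$. In particular $d\ge2$.

\textbf{Step 1: a tree.} For $k\in\mathbb N_0^d$ consider the $2$-adic valuations of
its coordinates, the valuation of $0$ being $\infty$. Let $n(k)$ be the second
smallest of them, counted with multiplicity. Thus $n(k)=\infty$ exactly on the
coordinate axes. For $k\ne0$, define the parent $\hat k$ by subtracting $1$ from
the first coordinate of smallest valuation. This makes $\mathbb N_0^d$ a nearest
neighbour tree rooted at $0$.

The $d-1$ unchanged coordinates have valuation at least $n(k)$, so
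$n(\hat k)\ge n(k)$. Moreover, $k$ and $\hat k$ lie in the same dyadic cube
$2^ix+[0,2^i)^d$ unless all coordinates of $k$ are divisible by $2^i$. If
$n(k)<\infty$, all descendants of $k$ therefore lie in one dyadic cube of side
$2^{n(k)+1}$. Counting $k$ among its own descendants, we get:
\begin{equation}\label{desc}
k\text{ has at most }2^{d(n(k)+1)}\text{ descendants.}
\end{equation}

\textbf{Step 2: the interaction.} Let $F>0$ be a constant to be chosen later. If
$n(k)<\infty$, let $n'(k)=n(\hat k)$ when this is finite and $n'(k)=n(k)$ otherwise,
and put
\[
W_{\{k,\hat k\}}=F\phi^-_{n(k)}(q_k)+F2^{dn(k)}\phi^+_{n(k)}(q_k)\,\phi^-_{n'(k)}(q_{\hat k}).
\]
If $n(k)=\infty$ and $k\ne0$, put
\[
W_{\{k,\hat k\}}=F\sum_{n\ge0}2^{dn}\phi^+_n(q_k)\,\phi^-_n(q_{\hat k}).
\]
All other $W_X$ vanish. Since $2^{dn}=\rho^{Rn}$, we have
$0\le W_{\{k,\hat k\}}\le CF\br{q_k}^R$. So (V), (W), (J) and (S) hold.

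\textbf{Step 3: two energy bounds.} Let $L=2^N$ with $N\ge1$, and let
$Q=[L,2L)^d\cap\Z^d$. Every path from $Q$ to the root leaves $Q$ through the corner
$(L,\dots,L)$. Let $\Lambda$ consist of $Q$ and the path of $dL$ steps from this
corner to $0$. On $Q$ we have $n(k)\le N$, and on the path $n(k)\in\{N,\infty\}$.
Put $n_*(k)=\min\{n(k),N\}$. For $k\in\Lambda$ with $n(k)<\infty$ we then have
$n(k)=n_*(k)$ and $n'(k)=n_*(\hat k)$.

At most $dL^d2^{-i(d-1)}$ sites of $Q$ have $n(k)\ge i$. Since $dP/R<d-1$,
\[
\sum_{k\in\Lambda}\rho^{Pn_*(k)}\le dL^d\sum_{i\ge0}2^{i(dP/R-d+1)}+dL^{1+dP/R}\le CL^d .
\]
If $q_k\in[\rho^{n_*(k)+1/3},\rho^{n_*(k)+2/3}]$ for all $k\in\Lambda$, then all pair
potentials inside $\Lambda$ vanish. The lengths of these intervals are bounded
below. Confining the loops to them gives
\begin{equation}\label{Zlow}
Z_\Lambda\ge e^{-CL^d},\qquad\text{with $C$ independent of $F$ and $N$.}
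\end{equation}
On the other hand,
\begin{equation}\label{pen}
q_0\le\rho^N\quad\Longrightarrow\quad\sum_{X\subset\Lambda}W_X\ge2^{-d}FL^d .
\end{equation}
Indeed, call $k\in\Lambda$ high if $q_k>\rho^{n_*(k)}$ and low otherwise, so that the
root is low. Each low site of $Q$ contributes $F$ through the term
$F\phi^-_{n(k)}(q_k)$. Each high site of $Q$ is a descendant of a high site $j$ whose
parent is low. Such a $j$ contributes at least $F2^{dn_*(j)}$ through a product
term. It has at most $2^{d(n_*(j)+1)}$ descendants in $Q$, by \eqref{desc} or
because $|Q|=2^{dN}$. This proves \eqref{pen}.

\textbf{Step 4: conclusion.} The function
$\Theta_N(\omega)=\beta^{-1}\int\phi^-_{N-1}(\omega_0(\tau))\,d\tau$ is continuous and
decreasing, with values in $[0,1]$. By \eqref{Zlow} and \eqref{pen},
\[
\mu_\Lambda(\Theta_N\ge1/4)\le\exp\{CL^d-2^{-d-2}\beta FL^d\},
\]
with $C$ independent of $F$ and $N$. Fix $F$ so large that the right side is at
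most $1/4$ for all $N$. Then $\int\Theta_N\,d\mu_\Lambda\le1/2$.

Every tree bond between $\Lambda$ and its complement has its parent end in $\Lambda$.
So $e^{-\cW_\Lambda}$ is a bounded continuous increasing function of
$\omega_\Lambda$, whatever the boundary condition $\xi$. The FKG inequality gives
$\int\Theta_N\,d\pi_\Lambda(\cdot|\xi)\le1/2$. A Gibbs measure $\mu$ would therefore
satisfy $\int\Theta_N\,d\mu\le1/2$ for all $N$. This is impossible, because
$\Theta_N\to1$ everywhere on $\Omega$. Part (i) is proved. \qed

\subsection{Optimality of the temperedness condition}

Let $g(R-P)>1$. Label the sites of a coordinate half-line by $1,2,\dots$, and put
\[
h_j=j^g,\qquad W_j=W_{\{j,j+1\}}=h_{j+1}^R\,\phi^+(q_{j+1}/h_{j+1})\,\phi^-(q_j/h_j).
\]
All other sites are free. Their loops are independent and of size $O(\log|k|)$,
so we may disregard them. Again (V), (W), (J) and (S) hold. Let $\nu_N$ be the
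conditional distribution in $\{1,\dots,N\}$ given $\omega_{N+1}\equiv2h_{N+1}$. Each
$W_j$ is bounded and continuous. Hence the marginals of $\nu_N$ on a fixed finite
set have uniformly bounded densities with respect to the free product measure,
and a subsequence converges weakly to a Gibbs measure $\mu$.

Confining $\omega_i$ to $[\rho h_i,\rho h_i+1]$ for $i\le j$ makes $W_1,\dots,W_j$
vanish. So the partition function in $\{1,\dots,j\}$ is at least $e^{-Cjh_j^P}$ for
every boundary condition. It follows that
\[
\int\exp\Big\{\sum_{i\le j}\int W_i\,d\tau\Big\}d\nu_N\le e^{Cjh_j^P},\qquad j\le N .
\]
Let $u_i$ be the Lebesgue measure of
$\{\tau:\omega_i(\tau)\le h_i,\ \omega_{i+1}(\tau)>h_{i+1}\}$. By Jensen's inequality,
$\sum_{j/2<i\le j}\int u_i\,d\nu_N\le Cj^{1-g(R-P)}$. The set
$\{\tau:\omega_j(\tau)\le h_j\}$ has measure at most $\sum_{i=j}^Nu_i$. Summing over
dyadic blocks, we see that its expected measure is at most $Cj^{1-g(R-P)}$,
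uniformly in $N$. Hence $\mu(|\omega_j|_\infty\ge h_j)\ge1/2$ for large $j$, and the
first moments are unbounded.

It remains to bound the growth. By FKG, the conditional law of $\omega_j$ given the
other loops lies stochastically between the one-particle measures with potentials
\[
V+h_j^R\phi^+(\cdot/h_j)\qquad\text{and}\qquad V+h_{j+1}^R\phi^-(\cdot/h_j).
\]
Both potentials are at least $V$, and both partition functions are at least
$e^{-Ch_j^P}$. For a large constant $K$, the event $\min|\omega_j|\ge Kh_j$ thus has
probability at most $Ce^{-h_j^P}$ under either measure. By Corollary \ref{incr} and
\eqref{mod}, the oscillation exceeds $h_j$ with probability at most $Ce^{-ch_j^2}$
under either measure. So $\sum_j\mu(|\omega_j|_\infty>(K+1)h_j)<\infty$, and
$|\omega_j|_\infty=O(j^g)$ almost surely. Part (ii) is proved. \qed

\bigskip
\begin{center}{\LARGE Part II: Abstract setting}\end{center}

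\section{First passage weights on the lattice}

\subsection{The weights and their total mass}

Fix $s>d$ and put $\kappa=\max\{d-1,1/(s-1)\}$, so that $\kappa=d-1$ for $d\ge2$.
Let $\emptyset\ne\Delta\subset\Lambda\Subset\Z^d$, and let $v_k\ge1$, $k\in\Lambda$,
be given numbers, which we call speeds. Define
\begin{equation}\label{w}
w_k=\max\ \prod_{i=1}^l\Big(1+\frac{|k_i-k_{i-1}|^s}{v_{k_i}}\Big)^{-1}.
\end{equation}
The maximum is over all chains $k_0,\dots,k_l$ in $\Lambda$ with $l\ge0$,
$k_0\in\Delta$ and $k_l=k$. It is attained on a chain without repetitions. We have
$0<w\le1$, $w=1$ on $\Delta$, and $w_j\le w_k(1+|j-k|^s/v_k)$. Consequently
\begin{equation}\label{lip}
(w_j-w_k)_+\le|j-k|^s\,\frac{\min\{w_j,w_k\}}{v_k}.
\end{equation}
For $k\notin\Delta$, let the parent $\hat k$ be the last but one site of such an
optimal chain. Then
\begin{equation}\label{parent}
w_{\hat k}=w_k\big(1+|k-\hat k|^s/v_k\big)>w_k .
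\end{equation}

The first inequality of the next lemma is the source of the exponent in
\eqref{crit}. Its arbitrarily small factor $1/M$ is what allows equality there.

\begin{lemma}\label{mass}
There is $C=C(d,s)$ such that, for every $M>0$,
\begin{gather}
\sum_kw_k\le\frac CM\sum_kw_kv_k^\kappa+Ce^M|\Delta|,\label{vol}\\
\sum_{k\notin\Delta}w_k\log|k-\hat k|\le C\sum_kw_k(1+\log v_k).\label{ent}
\end{gather}
\end{lemma}

\begin{proof}
Let $s'=s/(s-1)$. For $r,v\ge1$ define
\[
\Phi_v(r)=(s-1)\,v^{1/(s-1)}r^{-s'}\,\mathbf 1\{r\le2^sv\}.
\]
This function is nonincreasing in $r$, and
\begin{equation}\label{Phi}
\sum_{x\in\Z^d}\Phi_v(1+|x|)\le Cv^\kappa .
\end{equation}
Indeed, for $d\ge2$ we have $s'<d$, and the sum is at most
$Cv^{1/(s-1)+d-s'}=Cv^{d-1}$. For $d=1$ it is at most $Cv^{1/(s-1)}$. We claim that
\begin{equation}\label{step}
(1+\ell/r)^s\le(1+\ell^s/v)\,e^{\Phi_v(r)}\qquad\text{for }\ell,r,v\ge1 .
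\end{equation}
If $r>2^sv$, convexity gives $(1+\ell/r)^s\le1+(1+\ell)^s/r\le1+\ell^s/v$. If
$r\le2^sv$, H\"older's inequality gives
$(1+\ell/r)^s\le(1+\ell^s/v)(1+v^{1/(s-1)}r^{-s'})^{s-1}$. This proves the claim.

Given $x\in\Lambda$, follow the parents, $x_0=x$ and $x_{i+1}=\hat x_i$, until a site
$x_l\in\Delta$ is reached. Put $r_0=1$ and $r_{i+1}=r_i+|x_{i+1}-x_i|$, so that
$r_i\ge1+|x-x_i|$. By \eqref{parent} and \eqref{step},
\[
\Big(\frac{r_{i+1}}{r_i}\Big)^s\le\frac{w_{x_{i+1}}}{w_{x_i}}
\exp\Phi_{v_{x_i}}(1+|x-x_i|).
\]
The sites $x_i$ are distinct and $w_{x_i}\ge w_x$. Multiplying over $i$ gives
\[
w_x\le\big(1+\operatorname{dist}(x,\Delta)\big)^{-s}e^{\Psi(x)},\qquad
\Psi(x)=\sum_{k:\,w_k\ge w_x}\Phi_{v_k}(1+|x-k|).
\]
Since $s>d$, the sites with $\Psi(x)\le M$ contribute at most $Ce^M|\Delta|$ to
$\sum_xw_x$. By \eqref{Phi}, the other sites contribute at most
\[
\frac1M\sum_xw_x\Psi(x)\le\frac1M\sum_kw_k\sum_x\Phi_{v_k}(1+|x-k|)
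\le\frac CM\sum_kw_kv_k^\kappa .
\]
This proves \eqref{vol}.

For \eqref{ent}, write $\ell=|k-\hat k|$. If $\ell^{(s-d)/2}\le v_k$, then
$\log\ell\le C\log v_k$. Otherwise \eqref{parent} gives
$w_k\le w_{\hat k}\ell^{-(s+d)/2}$. The sites of the second kind therefore contribute
at most $\sum_jw_j\sum_{x\ne0}|x|^{-(s+d)/2}\log|x|\le C\sum_jw_j$.
\end{proof}

Next we assign an entropy to each set $\Delta\subset D\subset\Lambda$. A
\emph{forest} on $D$ is a map $f:D\setminus\Delta\to D$ whose iterates lead every site
to $\Delta$. Put $C_s=\sum_{x\ne0}\log(1+|x|^{-s})>1$ and
\[
\sigma(D)=C_s|D|+s\min_f\sum_{k\in D\setminus\Delta}\log|k-f(k)| ,
\]
the minimum being over all forests on $D$.

\begin{lemma}\label{kraft}
$\sum_De^{-\sigma(D)}\le1$.
\end{lemma}

\begin{proof}
Independently for all ordered pairs $j\ne k$ in $\Z^d$, draw an arrow from $j$ to $k$
with probability $(1+|j-k|^s)^{-1}$. Let $f$ be a minimizing forest on $D$. The event
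that the arrows starting in $D$ are exactly the arrows $f(k)\to k$,
$k\in D\setminus\Delta$, has probability $e^{-\sigma(D)}$. On this event $D$ is the
set of sites that can be reached from $\Delta$. So the events for different $D$ are
disjoint.
\end{proof}

\subsection{Proof of Hypothesis (H)}

By \eqref{crit} we can fix $s>d$ with
\begin{equation}\label{kappa}
\kappa(R-P)\le P .
\end{equation}
For $d\ge2$ any $s>d$ will do, and for $d=1$ we take $s$ large.

\textbf{Step 1: the partition of unity.} For integers $n\ge0$ let
\[
\zeta_n(q)=\cos\big(\tfrac\pi2(\log_2\br q-n)\big)\,\mathbf 1\{|\log_2\br q-n|\le1\}.
\]
These functions are Lipschitz, with $\sum_n\zeta_n^2=1$ and
$\sum_n(\zeta_n')^2\le6$ almost everywhere. Let $\varepsilon\in(0,1)$ and
$q\in\R^\Lambda$. Take independent random variables $n_k$, $k\in\Lambda$, and $t$,
where $\mathbf P(n_k=n)=\zeta_n(q_k)^2$ and $t$ is uniform on $(0,1)$. Use the speeds
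$v_k=\varepsilon^{-1}2^{n_k(R-P)}$ in \eqref{w}, and define
\[
\mathbf D=\{k:w_k>t\},\qquad\chi_D(q)=\mathbf P(\mathbf D=D)^{1/2}.
\]
Then $\Delta\subset\mathbf D$ and $\sum_D\chi_D^2=1$. Each $\chi_D$ is an $\ell^2$
seminorm, with weights in $[0,1]$, of the vector
$(\prod_k\zeta_{n_k}(q_k))_{(n_k)}$. Hence it is Lipschitz. Almost surely
\begin{equation}\label{speed}
v_k\ge\varepsilon^{-1},\qquad
(\br{q_k}/2)^{R-P}\le\varepsilon v_k\le(2\br{q_k})^{R-P}.
\end{equation}
We write
\[
\bar\cE=\sum_D\chi_D^2\cE_D=\E\sum_kw_k\br{q_k}^P,\qquad
\bar N=\E|\mathbf D|=\E\sum_kw_k .
\]

\textbf{Step 2: the cost of detaching.} Given the speeds, the probability that
$j\in\mathbf D$ and $k\notin\mathbf D$ is $(w_j-w_k)_+$. By \eqref{lip}, \eqref{speed}
and \eqref{J},
\[
\E\,\cC_{\mathbf D}\le\varepsilon\,\E\sum_{j\ne k}J_{jk}|j-k|^s
\big(w_j\br{q_j}^P+2^{R-P}w_k\br{q_k}^P\big)\le C\varepsilon\bar\cE .
\]
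We fix $\varepsilon$ so that $C\varepsilon\le\eta/3$. From here on constants may
depend on $\eta$.

\textbf{Step 3: the entropy.} By \eqref{parent}, the parent map is a forest on
$\mathbf D$. By \eqref{speed}, $\log v_k\le\delta\br{q_k}^P+C_\delta$ for every
$\delta>0$. Hence \eqref{ent} gives
\[
\E\,\sigma(\mathbf D)\le C_s\bar N+s\,\E\sum_{k\notin\Delta}w_k\log|k-\hat k|
\le\frac\eta3\bar\cE+C\bar N .
\]

\textbf{Step 4: the gradients.} Fix $k$, and let $n<\log_2\br{q_k}<n+1$. Then
$n_k\in\{n,n+1\}$. Keeping the other random variables fixed, let
$w^0,\mathbf D^0$ and $w^1,\mathbf D^1$ be the weights and sets obtained with these
two values of $n_k$. Put $a^i_D=\mathbf P(\mathbf D^i=D,\ \mathbf D^0\ne\mathbf D^1)$.
Then
\[
\chi_D^2=\zeta_n(q_k)^2a_D^0+\zeta_{n+1}(q_k)^2a_D^1+\mathbf P(\mathbf D^0=\mathbf D^1=D),
\]
and the three probabilities do not depend on $q_k$ in the range considered. The
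Cauchy--Schwarz inequality gives
$|\partial_k\chi_D|^2\le(\zeta_n')^2a^0_D+(\zeta_{n+1}')^2a^1_D$ almost everywhere.
Therefore
\[
\sum_D|\partial_k\chi_D|^2\le6\,\mathbf P(\mathbf D^0\ne\mathbf D^1).
\]
A chain without repetitions uses $v_k$ at most once, so $w^0\le w^1\le2^{R-P}w^0$. If
$\mathbf D^0\ne\mathbf D^1$, there is a site $x$ with $w^0_x\le t<w^1_x$. An optimal
chain for $w^1_x$ must then pass through $k$, and so $w^1_k\ge w^1_x>t$. Thus
\[
\mathbf P(\mathbf D^0\ne\mathbf D^1)\le\E w^1_k\le2^{R-P}\E w^0_k\le2^{R-P}\E w_k .
\]
Summing over $k$, we obtain $\sum_D|\nabla\chi_D|^2\le C\bar N$.

\textbf{Step 5: the volume.} By Steps 2--4, the left side of \eqref{H} is at most
$\frac23\eta\bar\cE+C\bar N$. By \eqref{kappa} and \eqref{speed} we have
$v_k^\kappa\le C\br{q_k}^P$. So \eqref{vol} gives
\[
\bar N\le\frac CM\bar\cE+Ce^M|\Delta|\qquad\text{for every }M>0,
\]
with $C$ independent of $M$. Taking $M$ large yields \eqref{H}. Together with Lemma
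\ref{kraft} this proves (H), and the proofs of Main Theorems I--III are complete.
\qed

\end{document}
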